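# Canonical Models for the American Put

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that European put prices are known for all strikes and a family of maturities. How expensive can the American put be? Hobson and Norgilas answered this for two exercise dates and left the general case open. We answer it for any finite number of dates and for continuous exercise, with arbitrary marginals. For each distribution of the exercise time, iterated supermartingale shadows produce one model that is optimal for all strikes at once. The highest price is the maximum of an explicit concave function of that distribution. For finitely many dates, it is also the cost of a superhedge which holds finitely many European puts and does not trade the asset before exercise. From three dates on, no single model attains the highest price for all strikes.

## 1. Introduction

Let $\mathbb T$ be $\{1,\dots,n\}$ or $[0,T]$. For $t\in\mathbb T$, let $\mu_t$ be a probability measure on $\mathbb R$ with finite first moment and put function $p_t(k)=\int(k-x)^+\mu_t(dx)$. We assume that $t\mapsto p_t(k)$ is increasing and right-continuous for each $k$. (Monotonicity is always meant in the weak sense.) A *model* is a filtered probability space carrying a supermartingale $X$ with $X_t\sim\mu_t$ for all $t$. In continuous time we require càdlàg paths and the usual conditions. If the marginals have a common mean, every model is a martingale, which is the standard setting. Decreasing means allow for unknown dividends or a ban on short sales.

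The American put pays
$$g_t(x)=(K_t-a_tx)^+,$$
where $K$ is continuous and $a$ is continuous, strictly positive and decreasing. An interest rate $r$ and a dividend yield $d\ge0$ correspond to $K_t=K_0e^{-rt}$ and $a_t=e^{-dt}$. In the martingale case, the reflection $x\mapsto-x$ covers the American call as well. Our aim is to find the highest price consistent with the European options,
$$V=\sup_{\text{models}}\ \sup_\tau E[g_\tau(X_\tau)],\tag{1.1}$$
where $\tau$ ranges over the $\mathbb T$-valued stopping times. We also seek a model attaining $V$ and a cheapest superhedge.

For two dates and martingale models, this was done by Hobson and Norgilas [9, 10]. They raised the case of more dates in [9] and left it open, observing that the number of types of hedge may grow exponentially.

### 1.1. Synopsis

We first fix the law of the exercise time. A *pair* $(X,\tau)$ is a model together with a stopping time valued in $\mathbb T\cup\{\infty\}$, where $\infty$ means that the option lapses. Thus
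$$V=\sup_{\text{pairs}}E\big[(K_\tau-a_\tau X_\tau)1_{\tau<\infty}\big].\tag{1.2}$$
An *exercise distribution* is an increasing, right-continuous function $m:\mathbb T\to[0,1]$. That of a pair is $m_t=P(\tau\le t)$. We call $u:\mathbb T\times\mathbb R\to\mathbb R$ *$m$-admissible* if

* each $u_t$ is convex with all slopes at least $m_t$, and
* $p_t-u_t$ is nonnegative and increasing in $t$.

Write $\operatorname{conv}_s f$ for the supremum of the affine minorants of $f$ with slope at least $s$.

**Theorem 1.1.** *For every exercise distribution $m$ there is a greatest $m$-admissible function $u^m$. Set*
$$h^m_t=\sup_{k\in\mathbb R}\{m_tk-u^m_t(k)\}.$$
*Every pair with exercise distribution $m$ satisfies $E[X_\tau1_{\tau\le t}]\ge h_t^m$ for all $t$. There is such a pair, called canonical, for which equality holds for all $t$. If $\mathbb T=\{1,\dots,n\}$, then*
$$u^m_i=\operatorname{conv}_{m_i}\big(u^m_{i-1}+p_i-p_{i-1}\big),\qquad u_0^m=p_0=0.\tag{1.3}$$

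For finitely many dates, the canonical pair alternates two steps. The mass that has already been exercised moves to its shadow in the next marginal, and then the leftmost part of the remainder is exercised. Neither $K$ nor $a$ enters the construction.

In the next statement, $m$ and $h^m$ are taken to vanish before the first date.

**Theorem 1.2.** *The highest price is*
$$V=\max_m\Big\{\int_{\mathbb T}K_t\,dm_t-\int_{\mathbb T}a_t\,dh^m_t\Big\}.\tag{1.4}$$
*The expression in braces is concave in $m$, and the canonical pair of any maximizer is optimal. If $\mathbb T$ is finite and the marginals have no atoms, that pair has $\tau=\min\{i:X_i\le x_i\}$ for constants $x_i\in[-\infty,\infty]$, so the filtration of $X$ suffices.*

For $n$ dates, a problem over models and stopping times thus becomes a concave maximization in $n$ real variables. As for two dates, the maximizer is in general given implicitly. Section 7 contains two closed-form solutions in continuous time.

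We turn to hedging, with $\mathbb T=\{1,\dots,n\}$. A *hedge* is a family of convex, decreasing, Lipschitz functions
$$\psi_1\ge\dots\ge\psi_n\qquad\text{with}\qquad\psi_i\ge g_i.$$
Set $\psi_{n+1}=0$. The seller buys the European claims $(\psi_i-\psi_{i+1})(X_i)$ at the cost
$$C(\psi)=\sum_{i=1}^n\mu_i(\psi_i-\psi_{i+1})=\mu_1(\psi_1)+\sum_{i=2}^n(\mu_i-\mu_{i-1})(\psi_i).\tag{1.5}$$
For every path $y\in\mathbb R^n$ and every exercise date $j$,
$$\sum_{i=1}^n(\psi_i-\psi_{i+1})(y_i)-\sum_{i>j}\psi_i'(y_{i-1})(y_i-y_{i-1})\ \ge\ \psi_j(y_j)\ \ge\ g_j(y_j),\tag{1.6}$$
where $\psi_i'$ is the right derivative. Indeed, the terms of the first sum with $i<j$ are nonnegative. The others add up to $\psi_j(y_j)+\sum_{i>j}[\psi_i(y_i)-\psi_i(y_{i-1})]$, and convexity applies. So the seller is covered on every path, trades the asset only after exercise, and is never short.

**Theorem 1.3.** *(i) If $\mathbb T=\{1,\dots,n\}$, then $V=\min_\psi C(\psi)$. The minimum is attained by piecewise affine functions with at most $(n+1)2^n$ kinks each, that is, by cash and finitely many European puts.*

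*(ii) If $\mathbb T=[0,T]$, then $V$ is the infimum of the costs of pathwise superhedges of this kind, set up on finite grids of maturities.*

Apart from the finiteness of the portfolio, Theorem 1.3 extends to general convex payoffs (Theorems 5.1 and 6.2). We do not treat the lowest price.

### 1.2. Methodology and Literature

The main tool is the shadow of Nutz and Stebegg [14], which extends the martingale shadow of Beiglböck and Juillet [5]. Among all possible destinations of a part of the first marginal, one is least in the convex-decreasing order. After it is removed, the rest of the first marginal can still be transported.

We apply this to the exercised mass. Minimality leaves as much dispersion as possible to the paths on which the option is alive. Feasibility of the remainder means that the supermartingale constraint on those paths costs nothing. As in [14], the constraint therefore acts on one part of the mass and can be ignored on the other. Here the two parts are separated by the exercise time, which is why the hedge is static before exercise.

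Iterated shadows appear in [6, 15], where parts of the initial marginal are carried through the later ones. In our problem new mass joins at every date, and the amounts must be optimized. The expression of shadows through convex hulls is due to Beiglböck, Hobson and Norgilas [4] for martingales and to Bayraktar, Deng and Norgilas [2] for supermartingales.

Problem (1.1) goes back to Neuberger [13] and Hobson and Neuberger [8]. They introduced models with two regimes, before and after exercise, and obtained a linear program on finite state spaces. General duality theorems are proved in [1, 3]. These works do not identify the optimal model or hedge for the put.

For two dates, [9, 10] show that the left-curtain coupling is optimal, and they use the case $n=2$ of (1.6). Convex payoffs with two dates are studied in [11]. The recent papers [12, 18] use shadows between two marginals for Bermudan lower bounds and for lookback puts.

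Section 2 collects facts on shadows and hedges. Section 3 constructs the canonical pairs and Section 4 the optimal hedge, both for finitely many dates. Section 5 treats convex payoffs and Section 6 continuous time. Section 7 gives examples and a counterexample.

## 2. Preliminaries

### 2.1. Put Functions and Shadows

All measures on $\mathbb R$ are finite with finite first moment. The put function $p_\mu(k)=\int(k-x)^+\mu(dx)$ is convex, has second derivative $\mu$, vanishes at $-\infty$, and has an affine asymptote of slope $\mu(\mathbb R)$ at $+\infty$. Conversely, every convex function with such asymptotics is a put function.

We write $\mu\le_{cd}\nu$ if the masses agree and $p_\mu\le p_\nu$. Equivalently, $\mu(\phi)\le\nu(\phi)$ for all convex decreasing $\phi$. By Strassen's theorem [14, Proposition 2.1], this holds if and only if some kernel $\kappa$ with $\int y\,\kappa(x,dy)\le x$ maps $\mu$ to $\nu$.

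For $0\le s\le\rho(\mathbb R)$, the *leftmost part* $\rho^s$ of $\rho$ is the image of Lebesgue measure on $(0,s)$ under the quantile function of $\rho$. The largest affine minorant of $p_\rho$ with slope $s$ is
$$k\mapsto\int(k-x)\,\rho^s(dx),\tag{2.1}$$
since it touches $p_\rho$ at the $s$-quantile, or asymptotically if that is infinite. No other slopes occur.

The next lemma is known [2, 14]. We include its short proof.

**Lemma 2.1.** *Let $\alpha+\beta\le_{cd}\nu$. The greatest convex minorant of $p_\nu-p_\alpha$ is the put function of a measure $\rho\le\nu$. The shadow $S^\nu(\alpha):=\nu-\rho$ satisfies*
$$\alpha\le_{cd}S^\nu(\alpha),\qquad\beta\le_{cd}\rho,\qquad p_{S^\nu(\alpha)}=p_\alpha\ \text{ on }\operatorname{supp}\rho.$$

*Proof.* Let $f=p_\nu-p_\alpha$ and let $\bar f$ be its greatest convex minorant. Then $p_\beta\le\bar f\le f$. Both bounds vanish at $-\infty$ and have asymptotes of slope $\beta(\mathbb R)$ at $+\infty$. Hence $\bar f=p_\rho$ with $\beta\le_{cd}\rho$. As $\bar f$ is locally affine on the open set $\{\bar f<f\}$, we have $\bar f=f$ on $\operatorname{supp}\rho$.

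The function $p_\nu-\bar f$ is locally convex on $\{\bar f<f\}$. At every other point it touches its convex minorant $p_\alpha$. It is thus continuous with a local supporting line at each point, and therefore convex. This means $\rho\le\nu$, and the remaining claims follow. ∎

If $\alpha\le_{cd}\theta\le\nu$, the lemma with $\beta=\nu-\theta$ gives $S^\nu(\alpha)\le_{cd}\theta$. So this is the shadow as defined in [14, Section 6].

### 2.2. Pairs and Hedges

Let $\mathbb T=\{1,\dots,n\}$. Here the payoffs $g_i$ may be any convex, decreasing, Lipschitz functions. For a pair, let $\theta_i,\eta_i,\beta_i$ be the laws of $X_i$ restricted to $\{\tau<i\}$, $\{\tau=i\}$ and $\{\tau>i\}$, respectively. Set
$$\alpha_i=\theta_i+\eta_i,\qquad\rho_i=\eta_i+\beta_i,\qquad\alpha_0=0.$$
Jensen's inequality on $\{\tau<i\}$ and on its complement gives
$$\mu_i=\theta_i+\eta_i+\beta_i,\quad\theta_1=0,\qquad\alpha_{i-1}\le_{cd}\theta_i,\quad\beta_{i-1}\le_{cd}\rho_i\quad(i\ge2).\tag{2.2}$$
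We call any family of measures satisfying (2.2) a *splitting*.

**Lemma 2.2.** *Every splitting arises from a pair.*

*Proof.* Choose Strassen kernels from $\alpha_{i-1}$ to $\theta_i$ and from $\beta_{i-1}$ to $\rho_i$. Start with $X_1\sim\mu_1$. Draw $X_i$ from the first kernel if $\tau<i$, and from the second otherwise. If $\tau\ge i$, stop at $i$ with probability $(d\eta_i/d\rho_i)(X_i)$. Use the filtration generated by $(X_i,1_{\tau\le i})$. By induction, the restricted laws are the prescribed ones. ∎

**Lemma 2.3.** *For any hedge and any pair,*
$$C(\psi)-\sum_i\eta_i(g_i)=\sum_i\Big[\beta_i(\psi_i-\psi_{i+1})+\eta_i(\psi_i-g_i)+(\theta_i-\alpha_{i-1})(\psi_i)\Big].\tag{2.3}$$
*If $\tau\le n$ or $g_n\ge0$, every term on the right is nonnegative. In particular, $V\le C(\psi)$.*

*Proof.* Insert $\mu_i=\alpha_i+\beta_i$ in (1.5) and use $\sum_i\alpha_i(\psi_i-\psi_{i+1})=\sum_i(\alpha_i-\alpha_{i-1})(\psi_i)$. The signs follow from (2.2). ∎

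**Lemma 2.4.** *Let $\mu_1^N\le_{cd}\dots\le_{cd}\mu_n^N$, with $\mu_i^N\to\mu_i$ in the Wasserstein distance $W_1$.*

*(i) Pairs with marginals $\mu^N$ converge in law, along a subsequence, to a pair with marginals $\mu$. Expectations of continuous functions of linear growth converge.*

*(ii) Let $\psi^N$ be $L$-Lipschitz hedges for payoffs $g^N$ that converge pointwise to $g$. If their costs under $\mu^N$ are bounded, a subsequence converges locally uniformly to a hedge $\psi$ for $g$, and the costs converge to $C(\psi)$. If each $\psi_i^N$ is piecewise affine with at most $J$ kinks, so is $\psi_i$.*

*Proof.* (i) The laws are tight and the coordinates $X_i^N$ are uniformly integrable. Test the supermartingale inequality against bounded, continuous, nonnegative functions of $(X_j,1_{\tau\le j})_{j<i}$ and pass to the limit.

(ii) By (1.5), the cost dominates $\mu_1^N(\psi_1^N)$. Together with $g_i^N\le\psi_i^N\le\psi_1^N$, this bounds the functions locally, and the Arzelà–Ascoli theorem applies. The costs converge by the uniform Lipschitz bound. The second derivatives converge vaguely, which preserves the property of being carried by at most $J$ points. ∎

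## 3. Shadow Construction

We begin with the inequality in Theorem 1.1, for either time set. To a pair we attach the function
$$v_t(k)=E\big[(k-X_\tau)1_{\tau\le t}+(k-X_t)^+1_{\tau>t}\big].$$

**Lemma 3.1.** *If the pair has exercise distribution $m$, then $v$ is $m$-admissible and*
$$E[X_\tau1_{\tau\le t}]=\sup_k\{m_tk-v_t(k)\}.$$

*Proof.* The function $v_t$ is the sum of $m_tk-E[X_\tau1_{\tau\le t}]$ and a put function. This gives the convexity, the bound on the slopes and the formula.

Fix $k$ and consider the submartingale $Y=(k-X)^+$. By optional sampling,
$$(p_t-v_t)(k)=E\big[(Y_t-(k-X_\tau))1_{\tau\le t}\big]\ge0.$$
For $s<t$, the increment of this quantity is
$$E\big[(Y_t-Y_s)1_{\tau\le s}\big]+E\big[(Y_t-(k-X_\tau))1_{s<\tau\le t}\big],\tag{3.1}$$
and both terms are nonnegative. ∎

For Theorem 1.1 it remains to find a pair whose function $v$ dominates every $m$-admissible function. From here to the end of Section 5, let $\mathbb T=\{1,\dots,n\}$. We identify $m$ with its increments $\ell_i=m_i-m_{i-1}$, where $m_0=0$. They range over the simplex
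$$\Sigma=\{\ell\in\mathbb R^n_+:\ \ell_1+\dots+\ell_n\le1\}.$$

**Definition 3.2.** The *canonical splitting* of $\ell\in\Sigma$ is defined by $\alpha_0=0$ and
$$\theta_i=S^{\mu_i}(\alpha_{i-1}),\quad\rho_i=\mu_i-\theta_i,\quad\eta_i=\rho_i^{\ell_i},\quad\beta_i=\rho_i-\eta_i,\quad\alpha_i=\theta_i+\eta_i.$$

For $i\ge2$ we have $\alpha_{i-1}+\beta_{i-1}=\mu_{i-1}\le_{cd}\mu_i$. Lemma 2.1 therefore shows that the recursion is well defined and satisfies (2.2). The canonical pair is the one supplied by Lemma 2.2. The choice of kernels is immaterial.

**Proposition 3.3.** *The function $v$ of the canonical pair satisfies (1.3).*

*Proof.* Let $A_i(k)=\sum_{j\le i}\int(k-x)\,\eta_j(dx)$. This function is affine with slope $m_i$, and $v_i=A_i+p_{\beta_i}$. With $v_0=A_0=p_0=0$, we obtain
$$v_{i-1}+p_i-p_{i-1}=A_{i-1}+p_i-p_{\alpha_{i-1}}.$$
By Lemma 2.1, its greatest convex minorant is $A_{i-1}+p_{\rho_i}$. Applying $\operatorname{conv}_{m_i}$ and using (2.1), we get
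$$A_{i-1}(k)+\sup_{s\ge\ell_i}\int(k-x)\,\rho_i^s(dx)=A_i(k)+\sup_{s\ge0}\int(k-x)\,\beta_i^s(dx)=v_i(k),$$
because $\rho_i^{\ell_i+s}=\eta_i+\beta_i^s$. ∎

*Proof of Theorems 1.1 and 1.2 for finitely many dates.* An $m$-admissible function satisfies $u_i\le\operatorname{conv}_{m_i}(u_{i-1}+p_i-p_{i-1})$, with $u_0=0$. By induction and Proposition 3.3, it is dominated by the function $v$ of the canonical pair. Together with Lemma 3.1, this proves Theorem 1.1.

Set $a_{n+1}=0$. For any pair,
$$E[a_\tau X_\tau1_{\tau<\infty}]=\sum_i(a_i-a_{i+1})\,E[X_\tau1_{\tau\le i}].$$
The weights are nonnegative. Hence the canonical pair minimizes this quantity for given $\ell$, and the minimum is
$$H(\ell):=\sum_i(a_i-a_{i+1})h_i^m=\int a\,dh^m.$$

Mixing two pairs by a coin tossed at the first date shows that $H$ is convex. By Lemma 2.4(i) it is lower semicontinuous. Now (1.2) gives
$$V=\max_{\ell\in\Sigma}\{K\cdot\ell-H(\ell)\},\tag{3.2}$$
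which is (1.4). If $\mu_i$ has no atoms, then $\eta_i$ is the restriction of $\rho_i$ to a half-line $(-\infty,x_i]$. This yields the stated form of $\tau$. ∎

## 4. The Optimal Hedge

We first solve the inverse problem. Given $\ell$, we find strikes for which its canonical pair is optimal, together with a hedge that proves it.

Let $\ell$ be in the interior of $\Sigma$, so that all $\eta_i$ and $\beta_i$ are nonzero. Set $F_i=\operatorname{supp}\rho_i$ and $x_i=\max\operatorname{supp}\eta_i\in F_i$. Starting from $\psi_{n+1}=0$, define backward
$$c_i=\psi_{i+1}(x_i)+a_ix_i,\qquad\phi_i(x)=\max\{\psi_{i+1}(x),\,c_i-a_ix\}.\tag{4.1}$$
Let $\psi_i$ be the continuous function that equals $\phi_i$ on the closed set $(-\infty,x_i]\cup F_i$, is affine on each bounded gap of that set, and is constant to the right of $\sup F_i$.

**Proposition 4.1.** *The family $\psi$ is a hedge for the strikes $c=c(\ell)$, with cost $c\cdot\ell-H(\ell)$. Each $\psi_i$ is $a_i$-Lipschitz and piecewise affine, with fewer than $2^{n-i+1}$ kinks. In particular, the canonical pair of $\ell$ is optimal for the strikes $c$, and $c\in\partial H(\ell)$.*

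*Proof.* Suppose that $\psi_{i+1}$ is nonnegative, convex and piecewise affine, with slopes in $[-a_{i+1},0]$. As $a_{i+1}\le a_i$,
$$\phi_i(x)=c_i-a_ix\ \text{ for }x\le x_i,\qquad\phi_i(x)=\psi_{i+1}(x)\ \text{ for }x\ge x_i.\tag{4.2}$$
The passage from $\phi_i$ to $\psi_i$ increases the function, preserves convexity and keeps the slopes in $[-a_i,0]$. So $\psi$ is a hedge for the strikes $c$.

A kink of $\psi_i$ is either a kink of $\phi_i$ in $F_i$, or an endpoint of a gap containing a kink of $\phi_i$. Hence all kinks lie in $F_i$, and their number satisfies $J_i\le2J_{i+1}+1$.

We claim that all terms on the right of (2.3) vanish.

* The measure $\beta_i$ is carried by $F_i\cap[x_i,\infty)$, where $\psi_i=\psi_{i+1}$ by (4.2).
* The measure $\eta_i$ is carried by $(-\infty,x_i]$, where $\psi_i(x)=c_i-a_ix\ge0$.
* The function $\psi_i$ is a constant plus a combination of puts with strikes in $F_i$. The put functions of $\theta_i$ and $\alpha_{i-1}$ agree on $F_i$ by Lemma 2.1, so $(\theta_i-\alpha_{i-1})(\psi_i)=0$.

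Thus $C(\psi)=c\cdot\ell-H(\ell)$. By Lemma 2.3, this dominates $c\cdot\ell'-H(\ell')$ for every $\ell'\in\Sigma$. ∎

If $H$ is differentiable at an interior maximizer of (3.2), then $c(\ell)=K$ there, and (4.1) yields an optimal hedge. In general we average finitely many limits of such hedges.

*Proof of Theorem 1.3(i).* Set $H=\infty$ outside $\Sigma$. Let $\ell^*$ be a maximizer in (3.2), so that $K\in\partial H(\ell^*)$. Since $H$ is closed and convex and its domain has interior points, [17, Theorem 25.6] gives
$$\partial H(\ell^*)=\overline{\operatorname{conv}}\,\mathcal G+\mathcal N.$$
Here $\mathcal G$ is the set of limits of gradients $\nabla H(\ell^N)$ with $\ell^N\to\ell^*$, and $\mathcal N$ is the normal cone of $\Sigma$ at $\ell^*$.

Call $c\in\mathbb R^n$ *$J$-good* if there is a hedge for the strikes $c$ with cost at most $c\cdot\ell^*-H(\ell^*)$, whose functions are $a_1$-Lipschitz and piecewise affine with at most $J$ kinks.

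By Proposition 4.1, $\nabla H(\ell^N)=c(\ell^N)$. Lemma 2.4(ii) and the lower semicontinuity of $H$ then show that every point of $\mathcal G$ is $2^n$-good. An average of hedges is a hedge for the averaged strikes. By Carathéodory's theorem and Lemma 2.4(ii) again, every point of $\overline{\operatorname{conv}}\,\mathcal G$ is $(n+1)2^n$-good.

We can therefore write $K_i=c_i+\lambda-z_i$, where $c$ is such a point and
$$\lambda\ge0,\qquad z_i\ge0,\qquad z\cdot\ell^*=0,\qquad\lambda\Big(1-\sum_i\ell_i^*\Big)=0.$$
Add $\lambda$ to each of the functions $\psi_1,\dots,\psi_n$ belonging to $c$. The result is a hedge for $K$, and its cost is at most
$$c\cdot\ell^*+\lambda-H(\ell^*)=K\cdot\ell^*-H(\ell^*)=V.$$
The reverse inequality is Lemma 2.3. ∎

## 5. Convex Payoffs

For a general convex payoff, the exercise regions need not be half-lines. It remains true that the seller need not trade before exercise. The proof drops the constraint on the unexercised paths and then restores it with shadows.

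**Theorem 5.1.** *Let $g_1,\dots,g_n$ be convex, decreasing and $L$-Lipschitz. Then the supremum in (1.1) is attained, and some $L$-Lipschitz hedge has cost $V$.*

If the marginals have a common mean, we may apply this to $g_i(x)-Lx$. Hence the word "decreasing" can then be dropped from both payoffs and hedges.

*Proof.* *Step 1: marginals carried by a finite set $G$.* Let $\mathcal K$ be the polyhedral cone of restrictions to $G$ of convex decreasing functions. Minimize $C(\psi)$ over $\psi_i\in\mathcal K$, subject to $\psi_i\ge g_i$ and $\psi_1\ge\dots\ge\psi_n$ on $G$. This linear program is feasible and bounded below by $\mu_1(g_1)$. Let $\psi$ be a solution.

Linear programming duality yields nonnegative measures $\hat\eta_i,\hat\beta_i$ on $G$ such that $C(\psi)=\sum_i\hat\eta_i(g_i)$ and
$$(\mu_i-\mu_{i-1}+\hat\beta_{i-1}-\hat\eta_i-\hat\beta_i)(\phi)\ge0\qquad\text{for all }\phi\in\mathcal K,\tag{5.1}$$
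where $\mu_0=\hat\beta_0=\hat\beta_n=0$.

We construct by induction a splitting with $\hat\eta_i\le_{cd}\eta_i$ and $\hat\beta_i\le_{cd}\beta_i$, starting from $\alpha_0=\beta_0=0$. Since $\alpha_{i-1}=\mu_{i-1}-\beta_{i-1}$, the induction hypothesis and (5.1) give
$$\alpha_{i-1}+\hat\eta_i+\hat\beta_i\le_{cd}\mu_i.$$
Set $\theta_i=S^{\mu_i}(\alpha_{i-1})$ and $\rho_i=\mu_i-\theta_i$. Lemma 2.1 yields the order relations in (2.2), and also $\hat\eta_i+\hat\beta_i\le_{cd}\rho_i$. Now set $\eta_i=S^{\rho_i}(\hat\eta_i)$ and $\beta_i=\rho_i-\eta_i$. A second application of the lemma completes the induction.

We have $\beta_n=0$ by comparing masses. Lemma 2.2 thus gives a pair with $\tau\le n$ and expected payoff $\sum_i\eta_i(g_i)\ge C(\psi)$.

Let $\bar\psi_i$ be the greatest convex, decreasing, $L$-Lipschitz function on $\mathbb R$ that is at most $\psi_i$ on $G$. Then $\bar\psi$ is a hedge. On $G$, the function $\bar\psi_i$ arises from $\psi_i$ by truncating the slopes at $-L$ while keeping the value at $\max G$. Hence $\psi_i-\bar\psi_i$ is a nonnegative element of $\mathcal K$, and $C(\bar\psi)\le C(\psi)$ by (1.5). Lemma 2.3 shows that the pair and the hedge $\bar\psi$ are optimal.

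*Step 2: general marginals.* Choose a finite grid $G_N$ of mesh at most $1/N$, with $p_n(\min G_N)\le1/N$ and $\max G_N\ge N$. Interpolate $(p_i-1/N)^+$ linearly on $G_N$, and extend with slope $0$ to the left and slope $1$ to the right.

The results are the put functions of probabilities $\mu_1^N\le_{cd}\dots\le_{cd}\mu_n^N$ on $G_N$, and they converge uniformly to $p_i$. Hence $\mu_i^N\to\mu_i$ weakly with convergence of the first absolute moments, that is, in $W_1$. Apply Step 1 to $\mu^N$ and pass to the limit by Lemma 2.4. We obtain a pair with $\tau\le n$ whose expected payoff equals the cost of an $L$-Lipschitz hedge. Both are optimal by Lemma 2.3. ∎

## 6. Continuous Time

Let $\mathbb T=[0,T]$. We call a payoff $(g_t)$ *regular* if each $g_t$ is convex, decreasing and $L$-Lipschitz, and
$$|g_t(x)-g_s(x)|\le\omega(|t-s|)(1+|x|)$$
for an increasing function $\omega$ with $\omega(0+)=0$. The put is regular.

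Let $\Pi_1\subset\Pi_2\subset\cdots$ be finite grids containing $0$ and $T$, with dense union $Q$. Denote their meshes by $|\Pi_N|$. In any model, on a grid or on $[0,T]$, all stopping times $\sigma\le T$ satisfy
$$E[1+|X_\sigma|]\le B:=1+\int x\,d\mu_0+2p_T(0).$$

**Lemma 6.1.** *Let $(X^N,\tau^N)$ be pairs on $\Pi_N$, and set $A^N_t=1_{\tau^N\le t}$. There are a pair $(X,\tau)$ on $[0,T]$ and an increasing process $(A_t)_{t\in Q}$, with $\tau=\inf\{t\in Q:A_t=1\}$, such that the following holds along a subsequence. The processes $(X^N,A^N)$ converge to $(X,A)$ in finite-dimensional distributions on $Q$, and*
$$\limsup_NE\big[g_{\tau^N}(X^N_{\tau^N})A_t^N\big]\le E\big[g_\tau(X_\tau)A_t\big]\tag{6.1}$$
*for all $t\in Q$ and all regular $g$.*

*Proof.* Lemma 2.4(i), a diagonal argument and Kolmogorov's theorem give a limit $(X_t,A_t)_{t\in Q}$. Here $X$ is a supermartingale for the filtration generated by $(X,A)$.

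By Doob's regularization theorem [16, Section II.2], the right limits $X_{t+}$, together with $X_T$, form a càdlàg supermartingale for the usual augmentation. Its marginals are $\mu_t$, by the right-continuity of $p$. For $t\in Q$ with $t<T$, the variables $X_t$ and $X_{t+}$ form a supermartingale step and have the same law. Jensen's inequality for a strictly convex, decreasing function of linear growth shows that they are equal a.s. So we may denote the regularized process by $X$ again.

The stopping times $\tau_j=\min\{s\in\Pi_j:A_s=1\}$ decrease to $\tau$, which is therefore a stopping time. Define $\tau_j^N$ from $A^N$ in the same way. For $N\ge j$ and $t\in\Pi_j$, optional sampling and Jensen's inequality give
$$E\big[g_{\tau^N}(X^N_{\tau^N})A_t^N\big]\le E\big[g_{\tau^N}(X^N_{\tau_j^N})A_t^N\big]\le E\big[g_{\tau_j^N}(X^N_{\tau_j^N})A_t^N\big]+B\,\omega(|\Pi_j|).$$
The last expectation involves only the dates in $\Pi_j$. It converges to $E[g_{\tau_j}(X_{\tau_j})A_t]$ as $N\to\infty$. Finally, $X_{\tau_j\wedge T}\to X_{\tau\wedge T}$ in $L^1$ by backward supermartingale convergence, and (6.1) follows. ∎

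*Proof of Theorem 1.1 in continuous time.* Choose the grids so that $Q$ contains all discontinuities of $m$ and of the functions $t\mapsto p_t(k)$. There are countably many, since $p_t(k)$ is increasing in $t$ and 1-Lipschitz in $k$.

Apply Lemma 6.1 to the canonical pairs of $m|_{\Pi_N}$. Then $E[A_t]=m_t$ for $t\in Q$. As $m$ is right-continuous, $\tau$ has exercise distribution $m$, and $A_t=1_{\tau\le t}$ a.s. for $t\in Q$.

Let $u$ be $m$-admissible. Its restriction to $\Pi_N$ is dominated by the function $v^N$ of the canonical pair. Using (6.1) with the payoff $k-x$, we find
$$u_t(k)\le\limsup_Nv_t^N(k)\le v_t(k),\qquad t\in Q.$$

Now let $t\notin Q$ and let $s\uparrow t$ within $Q$. The first term in (3.1) is at most $p_t(k)-p_s(k)$, which tends to zero. The second tends to zero because $P(\tau=t)=0$. Hence
$$p_t-u_t\ \ge\ p_s-u_s\ \ge\ p_s-v_s\ \to\ p_t-v_t.$$
So $u\le v$ everywhere, and Lemma 3.1 completes the proof. ∎

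Next, consider a grid $0=t_0<\dots<t_n=T$. Let $\psi$ be a hedge on it with $\psi_0\ge g_0$ and $\psi_j\ge g_s$ for $s\in(t_{j-1},t_j]$. If the option is exercised at such a time $s$, the seller also holds $-\psi_j'(y_s)$ units of the asset from $s$ to $t_j$. Since
$$g_s(y_s)\le\psi_j(y_{t_j})-\psi_j'(y_s)(y_{t_j}-y_s),$$
inequality (1.6) shows that the seller is covered on every path. We call $\psi$ a *grid hedge*. Its positions are bounded and nonnegative, so taking expectations gives $V\le C(\psi)$.

**Theorem 6.2.** *Let $g$ be regular. The supremum in (1.1) is attained and equals the infimum of the costs of grid hedges. Moreover, the values $V_N$ of the problems on $\Pi_N$ converge to $V$.*

*Proof.* On $\Pi_N$, consider the payoffs $\bar g_0=g_0$ and $\bar g_j=\sup_{t_{j-1}<s\le t_j}g_s$. Theorem 5.1 gives an $L$-Lipschitz grid hedge $\psi^N$ with
$$V\le C(\psi^N)\le V_N+B\,\omega(|\Pi_N|).$$
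Take optimal pairs for $V_N$ with $\tau^N\le T$, along a subsequence realizing $\limsup_NV_N$. By Lemma 6.1, there is a pair with $\tau\le T$ and expected payoff at least $\limsup_NV_N$. All claims follow. ∎

*Proof of Theorems 1.2 and 1.3(ii) in continuous time.* For any pair,
$$E[a_\tau X_\tau1_{\tau<\infty}]=a_TE[X_\tau1_{\tau\le T}]+\int_0^TE[X_\tau1_{\tau\le t}]\,(-da_t).$$
By Theorem 1.1, the canonical pair minimizes this for given $m$, and the minimum is $\int a\,dh^m$. This proves (1.4) with a supremum. Concavity follows by mixing, as before. Take the optimal pair of Theorem 6.2 and set $\tau=\infty$ where the payoff is zero. Its exercise distribution is a maximizer.

For Theorem 1.3(ii), replace $\bar g_j$, $j\ge1$, in the preceding proof by the put payoff
$$a_{t_{j-1}}\Big(\max_{t_{j-1}\le s\le t_j}K_s/a_s-x\Big)^+.$$
It dominates $\bar g_j$ and exceeds $g_{t_j}$ by at most $\varepsilon_N(1+|x|)$, where $\varepsilon_N\to0$. Now use Theorem 1.3(i) in place of Theorem 5.1. ∎

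When the put prices are smooth enough in time, the dual problem has an integral form in which the minimum is attained.

**Corollary 6.3.** *Let $g$ be regular. Suppose that $p_t(k)=p_0(k)+\int_0^tq_s(k)\,ds$, where $q_s\in C_0(\mathbb R)$ and $\int_0^T\|q_s\|_\infty\,ds<\infty$. Then*
$$V=\min_\psi\Big\{\mu_0(\psi_0)+\int_0^T\!\!\int q_t(k)\,\psi_t''(dk)\,dt\Big\},$$
*where $\psi_t\ge g_t$ is convex, decreasing and $L$-Lipschitz in $x$, and decreasing in $t$.*

*Proof.* The assumption forces a common mean. Hence $(\mu_t-\mu_s)(\phi)=\int(p_t-p_s)\,d\phi''$ for convex Lipschitz $\phi$. If a grid hedge is viewed as a step function of $t$, constant on each $(t_{j-1},t_j]$, the expression in braces is therefore its cost.

The measures $\psi_t''$ have mass at most $L$. By vague and dominated convergence, the expression is continuous under pointwise convergence of $\psi_t$ for $t=0$ and almost every $t$. Any competitor is such a limit of the grid hedges obtained by evaluating it at left endpoints, so its value is at least $V$. By Helly's theorem, the hedges $\psi^N$ in the proof of Theorem 6.2 have a pointwise convergent subsequence. Its limit has value $V$. ∎

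## 7. Examples and a Counterexample

Throughout this section, $a\equiv1$ and the marginals have a common mean.

### 7.1. Two Closed Forms

**Example 7.1 (Black–Scholes marginals).** Let $\mu_t$ be the law of $S_0\exp(\sigma W_t-\sigma^2t/2)$ for a Brownian motion $W$. Let $K_t=K_0e^{-rt}$ with $K_0>0$ and $r\ge0$. If
$$\log(S_0/K_0)\ge\sqrt{\sigma^2T+\sigma^4T^2/4},$$
then
$$V=p_T(K_T)+r\int_0^TK_t\,\mu_t((-\infty,K_t])\,dt.$$
This is the early exercise premium formula of [7] with the exercise boundary replaced by the strike. For these strikes it is thus the sharp model-free bound.

To see this, differentiate the lognormal density in $t$. The condition implies that it increases in $t$ on $(-\infty,K_0]$. On a grid, we may therefore take the splitting $\theta_i=\alpha_{i-1}$ and $\eta_i=\rho_i|_{(-\infty,K_{t_i}]}$. For the hedge $\psi_i=g_{t_i}$, all terms on the right of (2.3) vanish. Hence
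$$V_N=p_T(K_T)+\sum_{i<n}\big[p_{t_i}(K_{t_i})-p_{t_i}(K_{t_{i+1}})\big],$$
and Theorem 6.2 gives the formula.

In the next example the exercised mass has to move.

**Example 7.2 (Uniform marginals).** Let $\mu_t$ be uniform on $[-t,t]$ for $1\le t\le T$, and let $K_t=K_1-r(t-1)$ with $0<r\le1$. Suppose that
$$b:=\frac{T-K_T}{2\sqrt T}-r(\sqrt T-1)\in(0,1).$$
Then $V=K_1+b^2$, and $m_t=1-b/\sqrt t$ is optimal.

For the lower bound, let $x_t=t-2b\sqrt t$, the $m_t$-quantile of $\mu_t$. Let $u_t$ equal $p_t$ to the right of $x_t$ and follow its tangent to the left. Then
$$(p_t-u_t)(k)=\begin{cases}b^2-b\sqrt t-km_t,&k\le-t,\\ (x_t-k)^2/(4t),&-t\le k\le x_t,\\ 0,&k\ge x_t.\end{cases}$$
This is continuous and increases in $t$ on each region, so $u$ is $m$-admissible. Hence $h_T^m\le b^2-b\sqrt T$. As $\int K\,dm=K_1-b\sqrt T+2b^2$, Theorem 1.2 gives $V\ge K_1+b^2$.

For the upper bound, let $w_t=r(\sqrt t-1)/(\sqrt t-b)$. This function increases from $0$ and stays below $1$. Define
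$$\zeta_t=w_t\delta_{-t}+\int_t^T\delta_{x_s}\,dw_s+(1-w_T)\delta_{x_T},\qquad\psi_t(x)=\int(k-x)^+\zeta_t(dk).$$
The mean of $\zeta_t$ equals $K_T$ at time $T$, and its derivative is $-w_t-(t+x_t)w_t'=-r$. So the mean is $K_t$, and $\psi_t\ge g_t$ by Jensen's inequality. The probabilities $\zeta_t$ decrease stochastically, so $\psi_t$ decreases in $t$.

Here $q_t(k)=(t^2-k^2)^+/(4t^2)$, which vanishes at $k=-t$. Moreover, $p_s(x_s)=x_s+b^2$. Corollary 6.3 and Fubini's theorem give
$$V\le\int_1^Tp_s(x_s)\,dw_s+(1-w_T)p_T(x_T)=K_1+b^2.$$

### 7.2. No Model Is Optimal for All Strikes

For two dates, the left-curtain model attains $V$ for all strikes [9, 10]. With three dates, no construction that depends only on the marginals can do so. This rules out both the Markov composition of left-curtain couplings and the left-monotone transports of [15].

**Example 7.3.** Let
$$\mu_1=\delta_0,\qquad\mu_2=\tfrac14\delta_{-2}+\tfrac12\delta_0+\tfrac14\delta_2,\qquad\mu_3=\tfrac{10}{24}\delta_{-3}+\tfrac3{24}\delta_{-1}+\tfrac{11}{24}\delta_3.$$
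Let $\chi_y$ interpolate the points $(-3,2)$, $(-1,y)$ and $(3,0)$ linearly, with slope $-1$ to the left and slope $0$ to the right. We use the hedges $\psi_3=\chi_y$ and $\psi_i=\max\{\psi_{i+1},g_i\}$ for $i=1,2$.

(a) Let $K=(\frac14,-1,-1)$ and $y=\frac13$. The hedge costs $\frac{21}{24}$, and the canonical pair of $\ell=(\frac16,0,\frac{10}{24})$ earns this amount. So all terms on the right of (2.3) vanish for every optimal pair with $\tau\le3$.

We have $\psi_2>g_2$ on $\operatorname{supp}\mu_2$ and $\psi_3(-1)>g_3(-1)$. Thus $X_3=-1$ forces $\tau=1$. Since $\psi_2(-2)+\psi_2(2)>2\psi_2(0)$, the event $\tau=1$ in turn forces $X_2=0$.

(b) Let $K=(-\frac12,-\frac12,-1)$ and $y=1$. The hedge costs $\frac{23}{24}$, and the canonical pair of $\ell=(0,\frac14,\frac7{24})$ earns this amount.

Now $\psi_1(0)>g_1(0)$ and $\psi_3(-1)>g_3(-1)$. On $\operatorname{supp}\mu_2$, the equality $\psi_2=g_2$ holds only at $-2$. In every optimal pair, $X_3=-1$ therefore forces $X_2=-2$.

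The event $\{X_3=-1\}$ has probability $\frac18$ in every model. Hence no model is optimal for both strike vectors.
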